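\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4wide,amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\trg}{\operatorname{tr}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title[Shrinking Ricci solitons with nonresonant fibers]{Rigidity of shrinking Ricci solitons with constant scalar curvature and nonresonant fibers at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

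\begin{document}

\begin{abstract}
Cao's conjecture asserts that complete gradient shrinking Ricci solitons with constant scalar curvature are rigid. For solitons of bounded curvature, we prove it in every dimension and for every value of the scalar curvature, except when a spectral coincidence occurs at infinity. Precisely, a counterexample must have a limit at infinity whose Einstein factor carries transverse traceless Lichnerowicz eigentensors, with eigenvalue two or three times the Einstein constant, that also satisfy a pointwise identity. With no spectral hypothesis, we prove rigidity whenever $\nabla\Ric$ decays like $r^{-\beta}$ for some $\beta>1$. The proofs combine a quadratic Bochner identity along the Ricci flow with unique continuation at infinity and dimension reduction.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec_intro}

Let $(M^n,g,f,\lambda)$ be a complete gradient shrinking Ricci soliton, so that $\lambda>0$ and
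\begin{align}\label{fundeq}
\Ric+\nabla^2f=\lambda g.
\end{align}
It is rigid, in the terminology of Petersen and Wylie \cite{pewy}, when it is a quotient of the product of an Einstein manifold and a Gaussian soliton. Rigid solitons have constant scalar curvature, and the converse is a conjecture of Cao; see \cite{chengzhou}.

If the scalar curvature is constant, then $R=k\lambda$ for an integer $0\leq k\leq n$ with $k\neq1$, and the values $k=0,n-1,n$ give rigid solitons \cite{fr16,pewy}. Cheng and Zhou \cite{chengzhou} settled dimension four, and the K\"ahler case is known in all dimensions \cite{horkahler,hlowz,lowz}. Li, Li, Ou, Qu, Wu and Zhou \cite{lloqwz} obtained rigidity when the minimum set of $f$ is totally geodesic. Hor\'acio \cite{hor} showed that this holds for $k=2,3$, and settled dimension five. For $k\geq4$, his integral identity on the minimum set contains a Weyl term of indefinite sign, which he controls for $k=4$ under pinching assumptions. From the side of infinity, Li, Qu and Wu \cite{lqw} treated solitons that converge to $\Sph^{n-2}\times\R^2$ and satisfy an additional radial inequality for the Ricci tensor.

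We work at infinity, for arbitrary $n$ and $k$. An \emph{Einstein fiber at infinity} of $M$ is a closed simply connected manifold $F^k$ with $\Ric_F=\lambda g_F$ such that $F\times\R^{n-k}$ is the universal cover of a smooth pointed limit of $(M,g,x_p)$, for some divergent sequence $x_p$. On such a manifold, consider the Lichnerowicz Laplacian
\[
\Delta_Lw=-\Delta w-2\Rm(w)+2\lambda w,
\]
and call a symmetric $2$-tensor TT if it is trace free and divergence free. We say that $F$ is \emph{resonant} if it carries TT tensors $w_0,w_1,\ldots,w_m$, not all zero, such that
\begin{align}\label{eq_res_spec}
\Delta_Lw_0=3\lambda w_0,\qquad \Delta_Lw_i=2\lambda w_i\quad(1\leq i\leq m),
\end{align}
and
\begin{align}\label{eq_res_point}
(\Delta+2\lambda)|w_0|^2+\sum_{i=1}^m|w_i|^2\quad\text{is constant on }F.
\end{align}
Our main result is the following.

\begin{theorem}\label{thm_main}
Let $(M^n,g,f,\lambda)$ be a complete gradient shrinking Ricci soliton with constant scalar curvature and bounded curvature. Then either $M$ is rigid, or it has a resonant Einstein fiber at infinity.
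\end{theorem}

In particular, $M$ is rigid if the two numbers $2\lambda$ and $3\lambda$ are absent from the TT spectrum of its fibers. The fibers may be unstable and their Weyl curvature may be large. We assume nothing about the minimum set of $f$, no curvature sign, and no convergence of $M$ to a model at infinity.

The theorem does not settle the whole conjecture. It assumes bounded curvature, and resonant Einstein manifolds do exist (Remark \ref{rem_flag}). Our second result applies to resonant fibers as well. Let $r$ denote the distance to the minimum set of $f$.

\begin{theorem}\label{thm_decay}
Let $(M^n,g,f,\lambda)$ be a complete gradient shrinking Ricci soliton with constant scalar curvature and bounded curvature. If $|\nabla\Ric|=O(r^{-\beta})$ for some $\beta>1$, then $M$ is rigid.
\end{theorem}

\subsection*{Further applications}

Resonance is excluded by a one-sided curvature bound near infinity, with a constant that is independent of the dimension.

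\begin{corollary}\label{cor_pinch}
Let $M$ be as in Theorem \ref{thm_main}, and noncompact.
\begin{enumerate}
\item Suppose that there is $c<\lambda/4$ such that, outside a compact set, $\Rm(w,w)\leq c|w|^2$ for all symmetric $2$-tensors $w$ orthogonal to $\Ric$. Then $M$ is rigid.
\item If every Einstein fiber at infinity is a round sphere, then the universal cover of $M$ is a round cylinder $\Sph^k\times\R^{n-k}$.
\end{enumerate}
\end{corollary}

Part (2) extends the theorem of \cite{lqw} to every $k$ and removes its radial inequality. It requires no rate of convergence, whereas the uniqueness theorem of Kotschwar and Wang \cite{kw} for general shrinkers requires agreement with the cylinder to infinite order. It also differs from local rigidity theorems such as \cite{fangli}, which assume closeness to the model around the minimum of $f$.

\subsection*{Strategy of proof}

We measure the failure of rigidity by a tensor $u$ made of $\lambda\Ric-\Ric^2$, $\nabla\Ric$ and the commutator of $\Rm$ with $\Ric$. Along the rescaled Ricci flow, $u$ solves a linear parabolic system. Constant scalar curvature adds a pointwise identity which is quadratic in $u$ (Section \ref{sec_bochner}). It comes from differentiating the Bochner formula for $\Ric$, an idea that Hor\'acio \cite{hor} used at the minimum set. Here we use it at every point of space-time.

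In Section \ref{sec_linear}, we divide $u$ by its size along a sequence of flows that approach $F\times\R^{n-k}$. The limit can be expanded in eigentensors of $F$, and the quadratic identity eliminates all modes except those in \eqref{eq_res_spec}. The Weyl tensor of $F$ enters only through $\Delta_L$, so it does not have to be estimated.

To obtain a nonzero limit, we show in Section \ref{sec_uc} that $u$ cannot decay faster than every power of $r$. As in \cite{ess,kw}, we first improve the decay and then apply a Carleman estimate; in our case the improvement comes from the quadratic identity. This proves Theorem \ref{thm_decay}, and also Theorem \ref{thm_main} when $u\to0$ at infinity. Section \ref{sec_reduction} removes that assumption by dimension reduction.

\section{Preliminaries}\label{sec_prelim}

Manifolds are connected, tensor norms are full norms, and repeated indices are summed in orthonormal frames. We scale so that $\lambda=1$. Our curvature conventions are those of \cite{hor}:
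\begin{gather*}
\nabla_a\nabla_b\phi_c-\nabla_b\nabla_a\phi_c=R_{abcd}\phi_d,\qquad \Ric_{bd}=R_{abad},\\
\nabla_aR_{abcd}=\nabla_c\Ric_{bd}-\nabla_d\Ric_{bc}.
\end{gather*}
For a $2$-tensor $w$ we write $\Rm(w)_{bd}=R_{abcd}w_{ac}$, $\Rm(w,w')=\inner{\Rm(w)}{w'}$ and $Lw=\Delta w+2\Rm(w)$. If $\Ric=g$, then $2-L$ equals $\Delta_L$ on symmetric tensors and the Hodge Laplacian $\Delta_H$ on two-forms.

Let $M$ be a complete shrinker with $R=k$, and put $q=n-k$. By the results recalled above, we may assume $2\leq k<n$. After adding a constant to $f$, the function $r=\sqrt{2f}$ is the distance to the compact minimum set of $f$ \cite[Theorem 2.2]{chengzhou}. The field $X=\nabla f=r\nabla r$ and its flow $\Phi_s$ satisfy
\begin{align}\label{eq_basic}
\divg X=q,\qquad \Ric(X)=0,\qquad r\circ\Phi_s=e^sr,\qquad R_{abcd}X_c=\nabla_a\Ric_{bd}-\nabla_b\Ric_{ad}.
\end{align}
In particular, $M$ has polynomial volume growth. A radially flat shrinker with constant scalar curvature is rigid \cite[Theorem 1.2]{pewy}. Hence, by the last identity, $M$ is rigid if and only if $\nabla\Ric=0$.

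By a \emph{normalized flow} we mean a family of complete metrics $g_s$, $s\in\R$, such that
\begin{align}\label{eq_flow}
\partial_sg=2h,\qquad h:=g-\Ric,\qquad R\equiv k,
\end{align}
with curvature bounded and injectivity radius bounded below, uniformly in $s$. The metrics $e^{-2s}g_s$, with time $-\frac12e^{-2s}$, form a Type I ancient Ricci flow. It is noncollapsed at all scales, since $R=k>0$ bounds the curvature scale from above. All derivatives of the curvature of $g_s$ are bounded \cite{shi}, and pointed normalized flows with uniform bounds have smoothly convergent subsequences \cite{ham}. We need three further facts.
\begin{enumerate}
\item[(F1)] A shrinker with bounded curvature is noncollapsed \cite[Theorem 1.3]{naber}. Thus $g_s=\Phi_s^*g$ is a normalized flow when $R=k$.
\item[(F2)] For a normalized flow, a point $y$ and times $s_p\to-\infty$, a subsequence of $(g_{s_p},y)$ converges to a gradient shrinker with $\lambda=1$ \cite[Theorem 2.1]{naber}.
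\item[(F3)] On a normalized flow, $d_{s'}\leq e^{s'-s}d_s+C$ for $s'\leq s$. Indeed, $\partial_sd_s\geq d_s-C$ by the distance estimate \cite[Lemma 8.3(b)]{perelman}.
\end{enumerate}

\section{A Bochner identity along the flow}\label{sec_bochner}

Fix a normalized flow. Let $D$ be the metric time derivative, given on one-forms by $D\phi_a=\partial_s\phi_a-h_{ab}\phi_b$, and let $\Box=D-\Delta$. On the flow of a soliton, for tensors built from the metric, $D=\nabla_X$ and $\Box=-\Delta_f$, where $\Delta_f=\Delta-\nabla_X$. The standard evolution and commutation formulas are
\begin{align}\label{eq_evol}
\Box h=2\Rm(h),\qquad \Box\Rm=-2\Rm+Q,\qquad \Box\nabla_a\phi_b=\nabla_a\Box\phi_b-\nabla_a\phi_b-2R_{eabd}\nabla_e\phi_d,
\end{align}
where $Q_{abcd}=R_{abet}R_{cdet}+2R_{aect}R_{bedt}-2R_{aedt}R_{bect}$. Define
\[
A=h-h^2,\qquad B_{abc}=\nabla_ah_{bc},\qquad \Omega_{abcd}=\nabla_aB_{bcd}-\nabla_bB_{acd}=R_{abce}h_{ed}+R_{abde}h_{ce},
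\]
and set
\[
u=(A,B,\Omega),\qquad Z=\Rm(h).
\]
Since $R$ is constant, $\trg h=q$ and $\divg h=0$. The trace of the first equation in \eqref{eq_evol} gives $\trg A=0$, that is, $|h|^2=q$. Then $\Box|h|^2=0$ gives the Bochner formula
\begin{align}\label{eq_bochner}
|B|^2=2\Rm(h,h).
\end{align}

\begin{lemma}\label{lem_system}
On a normalized flow,
\begin{align}
Z_{bd}&=A_{bd}-\Omega_{abad},\label{eq_Z}\\
\nabla_a\Omega_{abcd}&=(B_{ebc}-B_{cbe})h_{ed}+(B_{ebd}-B_{dbe})h_{ce}+R_{abce}B_{aed}+R_{abde}B_{ace},\label{eq_divO}\\
\Box A&=2(Z-Zh-hZ)+2\nabla_eh\,\nabla_eh,\label{eq_boxA}\\
\Box B_{abc}&=2\nabla_aZ_{bc}-B_{abc}-2R_{eabd}B_{edc}-2R_{eacd}B_{ebd},\label{eq_boxB}\\
\Box\Omega&=-2\Omega+\Rm*\Omega+\Rm*Z+\nabla\Rm*B,\label{eq_boxO}
\end{align}
where $*$ denotes a universal contraction.
\end{lemma}

\begin{proof}
The first identity is a trace of the definition of $\Omega$, since $\Ric\,h=A$. The second follows from the contracted Bianchi identity, and the next two from \eqref{eq_evol}. For the last one, let $\mathsf R_{ab}$ and $\mathsf Q_{ab}$ be the matrices with entries $R_{abcd}$ and $Q_{abcd}$. Then $\Omega_{ab}=[\mathsf R_{ab},h]$, so that
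\[
\Box\Omega_{ab}=-2\Omega_{ab}+[\mathsf Q_{ab},h]+2[\mathsf R_{ab},Z]-2[\nabla_e\mathsf R_{ab},\nabla_eh].
\]
Since $\mathsf Q_{ab}=R_{abet}\mathsf R_{et}-2[\mathsf R_{ae},\mathsf R_{be}]$, the Jacobi identity gives $[\mathsf Q_{ab},h]=\Rm*\Omega$.
\end{proof}

Thus $u$ solves a linear system
\begin{align}\label{eq_system}
\Box u=\mathcal C_0u+\mathcal C_1\nabla u,
\end{align}
whose coefficients are polynomials in $\Rm$ and $\nabla\Rm$. Any solution $v$ of this system satisfies $\Box|v|^2\leq2\Lambda|v|^2$, where $\Lambda$ depends only on $n$ and the curvature bound. If $v$ is bounded on finite time intervals, the maximum principle gives
\begin{align}\label{eq_forward}
\sup|v(\cdot,s)|\leq e^{\Lambda(s-s')}\sup|v(\cdot,s')|,\qquad s'\leq s.
\end{align}

For an orthonormal frame and fixed $a,b$, put
\[
J_{ab}=\sum_{e,t}\big(R_{abet}^2-2R_{aebt}R_{beat}\big).
\]
This matrix is symmetric. Squaring the first Bianchi identity $R_{aebt}-R_{atbe}=R_{abet}$ and summing over $b,e,t$ gives
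\begin{align}\label{eq_rowsum}
\textstyle\sum_bJ_{ab}=0.
\end{align}

\begin{proposition}\label{prop_bochner}
Let $w$ be a symmetric $2$-tensor with $\Box w=2\Rm(w)$. In an orthonormal eigenframe of $w$, with eigenvalues $w_a$,
\begin{align}\label{eq_quadratic}
\begin{split}
(\Box+2)\Rm(w,w)={}&6|\Rm(w)|^2-\frac12\sum_{a,b}(w_a-w_b)^2J_{ab}\\
&-4\inner{\nabla(\Rm(w))}{\nabla w}+2\Rm(\nabla_ew,\nabla_ew).
\end{split}
\end{align}
For $w=h$, the left-hand side equals $\frac12(\Box+2)|B|^2$, and
\begin{align}\label{eq_inverse}
|\nabla B|^2+6|Z|^2\leq6\inner{\nabla Z}{B}+C\big(|B|^2+|\Omega|^2\big).
\end{align}
\end{proposition}

\begin{proof}
By \eqref{eq_evol} and the product rule,
\[
(\Box+2)\Rm(w,w)=Q(w,w)+4|\Rm(w)|^2-4(\nabla_e\Rm)(w,\nabla_ew)-2\Rm(\nabla_ew,\nabla_ew).
\]
Here $(\nabla_e\Rm)(w,\nabla_ew)=\inner{\nabla(\Rm(w))}{\nabla w}-\Rm(\nabla_ew,\nabla_ew)$. By \eqref{eq_rowsum},
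\[
Q(w,w)=2|\Rm(w)|^2+\sum_{a,b}w_aw_bJ_{ab}=2|\Rm(w)|^2-\frac12\sum_{a,b}(w_a-w_b)^2J_{ab}.
\]
This proves \eqref{eq_quadratic}.

Now let $w=h$. By \eqref{eq_bochner} and \eqref{eq_boxB}, the left-hand side is
\[
\tfrac12(\Box+2)|B|^2=2\inner{\nabla Z}{B}-|\nabla B|^2+\Rm*B*B.
\]
It remains to bound the term containing $J$ by $C|\Omega|^2$. There is no summation in the rest of the proof. In an eigenframe,
\begin{align}\label{eq_Oeigen}
\Omega_{abcd}=(h_d-h_c)R_{abcd}.
\end{align}
Let $\sigma=(h_a-h_c)+(h_b-h_d)=(h_a-h_d)+(h_b-h_c)$. Then $|\sigma R_{acdb}|$ and $|\sigma R_{adbc}|$ are at most $2|\Omega|$, so $|\sigma R_{abcd}|\leq4|\Omega|$ by the Bianchi identity. Since $2(h_a-h_c)=\sigma+(h_a-h_b)-(h_c-h_d)$, we obtain $|(h_a-h_c)R_{abcd}|\leq3|\Omega|$. This and \eqref{eq_Oeigen} give the required bound.
\end{proof}

\section{Linearization at a rigid model}\label{sec_linear}

This section determines how a normalized flow can be close to a rigid one.

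\begin{proposition}\label{prop_linear}
Let $(M_p,g_{p,s},x_p)$ be a convergent sequence of pointed normalized flows with uniform bounds, and suppose that $\delta_p=|u_p(x_p,0)|$ is positive and tends to zero. Assume that there are $C_0$ and $m$ such that, for each $\rho>0$ and all large $p$,
\begin{align}\label{eq_growth}
|u_p(y,s)|\leq C_0e^{m|s|}\delta_p\qquad\text{when }|s|\leq\rho\text{ and }d_0(x_p,y)\leq\rho.
\end{align}
Then the universal cover of the limit flow is $(F\times\R^q,\,g_F+e^{2s}|dz|^2)$, where $\Ric_F=g_F$ and $F$ is resonant. Moreover, the lifts of $u_p/\delta_p$ subconverge to a tensor $\hat u$ with $\sup|\hat u(\cdot,s)|\geq ce^{-s}$ for some $c>0$ and all $s\geq0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the limit.} On the limit flow $u=0$. Hence $h$ is a parallel projection $P$ of rank $q$, and $Dh=0$ by \eqref{eq_evol} and \eqref{eq_Z}. By the de Rham theorem, the universal cover is $g_F+e^{2s}g'$, with $\Ric_F=g_F$ and $g'$ Ricci flat. The curvature stays bounded as $s\to-\infty$, so $g'$ is flat. By Myers' theorem, $F$ is closed.

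We pull all tensors back to an exhaustion of $F\times\R^q$. By \eqref{eq_growth} and interior parabolic estimates, a subsequence of $u_p/\delta_p$ converges smoothly to a nonzero solution $\hat u=(\hat A,\hat B,\hat\Omega)$ of \eqref{eq_system} on the product, with $|\nabla^l\hat u|\leq C_le^{m|s|}$. Similarly $Z_p/\delta_p\to\hat Z$.

The derivatives $\partial_z^l\hat u$ solve the same system, and they are bounded by $C_le^{ls+m|s|}$ because $|\partial_z|=e^s$. If $l>\Lambda+m$, letting $s'\to-\infty$ in \eqref{eq_forward} shows that they vanish. Thus $\hat u$ is a polynomial in $z$. It is bounded on each time slice, so it is independent of $z$.

\smallskip
\emph{Step 2: the linear equations.} Indices $i,j,l$ will be tangent to $F$, and Greek indices will refer to the frame $e^{-s}\partial_{z^\alpha}$. Then $D$ acts as $\partial_s$ on components.

Let $P_p$ be the spectral projection of $h_p$ for the eigenvalues near $1$. Since $A_p=(h_p-P_p)(1-P_p-h_p)$, the tensors $(h_p-P_p)/\delta_p$ converge smoothly to a block diagonal tensor $\kappa\oplus E$ on $TF\oplus\R^q$, and $\hat A=\kappa\oplus(-E)$. From $\trg h_p=q$ and $\trg A_p=0$ we get $\trg\kappa=\trg E=0$. Differentiating $A=h-h^2$ shows that the diagonal blocks of $\hat B$ are $\nabla\kappa$ and $\nabla E$. We denote its other components by
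\[
\theta^\alpha_{ij}=\hat B_{ij\alpha},\qquad \xi^{\beta\alpha}_j=\hat B_{\beta j\alpha}.
\]
By \eqref{eq_Oeigen}, in convergent eigenframes of $h_p$, the components $R_{abj\alpha}/\delta_p$ converge to $\hat R_{abj\alpha}:=\hat\Omega_{abj\alpha}$. Since $\hat B$ does not depend on $z$,
\begin{align}\label{eq_mixed}
\hat R_{ilj\alpha}=\nabla_i\theta^\alpha_{lj}-\nabla_l\theta^\alpha_{ij},\qquad \hat R_{i\beta j\alpha}=\nabla_i\xi_j^{\beta\alpha},\qquad \hat R_{\beta\gamma j\alpha}=0.
\end{align}
The pair symmetry of the curvature gives $\nabla_i\xi_j^{\beta\alpha}=\nabla_j\xi_i^{\alpha\beta}$. As $F$ is simply connected, it follows that
\[
\xi^{\alpha\beta}=d\varphi^{\alpha\beta}+K^{\alpha\beta},
\]
where $\varphi$ is a symmetric matrix of functions of mean zero and $K$ is a skew matrix of Killing one-forms. The identities $\divg h_p=0$ and $\Ric_{l\alpha}=0$, the second of which holds in the eigenframes, give
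\begin{align}\label{eq_div}
\divg\kappa=-d\trg\varphi,\qquad \trg\theta^\alpha=0,\qquad \nabla_i\theta^\alpha_{li}=0.
\end{align}
From $Z_{bd}=\sum_ah_aR_{abad}$, \eqref{eq_Z} and \eqref{eq_mixed}, we obtain
\[
\hat Z_{ij}=\Rm(\kappa)_{ij}+\nabla_i\nabla_j\trg\varphi,\qquad \hat Z_{i\alpha}=0,\qquad \hat Z_{\alpha\beta}=-E_{\alpha\beta}-\Delta\varphi^{\alpha\beta}.
\]
Equation \eqref{eq_boxA} becomes $\Box(\kappa\oplus E)=2\hat Z$. Its trace over $TF$ is $\Delta\trg\varphi=0$, so $\trg\varphi=0$. Therefore
\begin{align}\label{eq_kappa}
\kappa\text{ is TT},\qquad \partial_s\kappa=L\kappa.
\end{align}

Next, \eqref{eq_divO} with $(b,c,d)=(\beta,j,\alpha)$ reads $\Delta\xi^{\beta\alpha}=\xi^{\alpha\beta}-dE_{\alpha\beta}$. Since $\Delta d\varphi=d\Delta\varphi+d\varphi$, its symmetric part says that $E_0:=E+\Delta\varphi$ is constant on $F$. Thus $\hat Z=\Rm(\kappa)\oplus(-E_0)$ and $\Box E=-2E_0$. Also $\Box\xi=-\xi$ by \eqref{eq_boxB}, and $\Delta K=-K$. We conclude that
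\begin{align}\label{eq_modes}
\partial_sE_0=-2E_0,\qquad \partial_s\varphi=\Delta\varphi,\qquad \partial_sK=-2K.
\end{align}

Finally, let $T^\alpha$ be the skew part of $\theta^\alpha$, and let $\omega^\alpha_j=\nabla_i\theta^\alpha_{ij}$. By \eqref{eq_div}, $\omega^\alpha_j=2\nabla_iT^\alpha_{ij}$. We omit $\alpha$ from the notation. Equation \eqref{eq_divO} with $(b,c,d)=(l,j,\alpha)$ reads
\[
\Delta\theta_{lj}-\nabla_i\nabla_l\theta_{ij}=-\theta_{jl}+R_{ilje}\theta_{ie},
\]
and $\nabla_i\nabla_l\theta_{ij}=\nabla_l\omega_j+\theta_{lj}+R_{ilje}\theta_{ie}$. Together with \eqref{eq_boxB}, this gives
\begin{align}\label{eq_theta}
L\theta=\nabla\omega+2T,\qquad \partial_s\theta=(L-1)\theta,\qquad \partial_sT=(1-\Delta_H)T.
\end{align}

\smallskip
\emph{Step 3: the two-forms $T^\alpha$ are exact.} By \eqref{eq_theta} and the eigenfunction expansion, it is enough to prove this at $s=0$. On $F\times\{|z|<1\}$, the distribution $\ker P_p$ is the kernel of an $\R^q$-valued form $\eta_p=dz-\gamma_p$. Here $\gamma_p(\cdot,z)$ is a one-form on $F$, and $\gamma_p\to0$ smoothly. We can write
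\[
d\eta_p=\tau_p-\eta_p^\beta\wedge\partial_{z^\beta}\gamma_p,
\]
where $\tau_p(\cdot,z)$ is a two-form on $F$. For sections $V,W$ of $\ker P_p$,
\[
\tau_p(V,W)=-\eta_p([V,W])=\eta_p\big((\nabla_VP_p)W-(\nabla_WP_p)V\big).
\]
Since $\nabla P_p/\delta_p$ converges to the off-diagonal part of $\hat B$, we have $\tau_p/\delta_p\to2T$.

By the contraction principle, there are maps $\zeta_p\colon F\to\R^q$ of mean zero, tending to zero, with $d^*d\zeta_p=d^*\big(\gamma_p(\cdot,\zeta_p)\big)$. The pullback $\bar\eta_p$ of $\eta_p$ to the graph of $\zeta_p$ is then coclosed on $F$, and
\[
|d\bar\eta_p-\tau_p(\cdot,\zeta_p)|\leq o(1)|\bar\eta_p|.
\]
As $b_1(F)=0$, we have $\|\bar\eta_p\|\leq C\|d\bar\eta_p\|$, where $\|\cdot\|$ is the norm of $L^2(F)$. Hence $\|\bar\eta_p\|=O(\delta_p)$, and $d\bar\eta_p/\delta_p\to2T$ in $L^2$. Thus $T$ is exact.

In particular, $\|\omega\|^2=2\int_F\inner{\Delta_HT}{T}$, and \eqref{eq_theta} gives
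\begin{align}\label{eq_theta_int}
(\partial_s+2)\|\theta\|^2=-2\|\omega\|^2+4\|T\|^2=-4\int_F\inner{(\Delta_H-1)T}{T}.
\end{align}

\smallskip
\emph{Step 4: the quadratic identity.} We divide \eqref{eq_quadratic} for $w=h_p$ by $\delta_p^2$ and pass to the limit. In the term containing $J$, the pairs $(i,j)$ give the corresponding term for $\kappa$ on $F$, and the pairs $(\alpha,\beta)$ give zero. The mixed pairs give
\[
-\sum_{i,\alpha,e,t}\big(\hat R_{i\alpha et}^2-2\hat R_{ie\alpha t}\hat R_{\alpha eit}\big).
\]
The terms with $e,t$ tangent to $F$ cancel by the Bianchi identity, as in \eqref{eq_rowsum}. Those with $e,t$ Euclidean vanish by \eqref{eq_mixed}. For the others, we use
\[
\hat R_{ij\alpha\beta}=\hat R_{i\alpha j\beta}-\hat R_{i\beta j\alpha}=2\nabla_iK_j^{\alpha\beta},\qquad \hat R_{\alpha ji\beta}=-\nabla_j\xi_i^{\alpha\beta}.
\]
Their total contribution is $-2|\nabla\xi|^2+8|\nabla K|^2=-2|\nabla^2\varphi|^2+6|\nabla K|^2$.

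By \eqref{eq_kappa}, the identity \eqref{eq_quadratic} also applies to $\kappa$ on the static flow $F$. So the terms on the right that contain $\kappa$ add up to $(\Box+2)\Rm(\kappa,\kappa)$. Since $\frac12|\nabla\kappa|^2-\Rm(\kappa,\kappa)=-\frac14\Box|\kappa|^2$, we arrive at
\begin{align}\label{eq_limit}
(\Box+2)\Big(-\frac14\Box|\kappa|^2+\frac12|\nabla E|^2+|\theta|^2+|d\varphi|^2+|K|^2\Big)=6|E_0|^2-2|\nabla^2\varphi|^2+6|\nabla K|^2.
\end{align}

\smallskip
\emph{Step 5: separation of modes.} By \eqref{eq_kappa}, \eqref{eq_modes} and \eqref{eq_theta}, there are orthogonal expansions
\[
\kappa=\sum_\mu e^{\mu s}\kappa_\mu,\qquad \varphi=\sum_\nu e^{-\nu s}\varphi_\nu,\qquad T=\sum_\sigma e^{(1-\sigma)s}T_\sigma,
\]
with $L\kappa_\mu=\mu\kappa_\mu$, $\Delta\varphi_\nu=-\nu\varphi_\nu$ and $\Delta_HT_\sigma=\sigma T_\sigma$. The Lichnerowicz estimate gives $\nu\geq k/(k-1)>1$. Since $T$ is exact, each $\sigma$ is an eigenvalue of $\Delta_H$ on coclosed one-forms. For such a form $\phi$,
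\[
\int_F\inner{\Delta_H\phi}{\phi}=2\|\phi\|^2+\tfrac12\|\mathcal L_{\phi^\sharp}g_F\|^2,
\]
so $\sigma\geq2$.

We integrate \eqref{eq_limit} over $F$. Using \eqref{eq_theta_int}, $E=E_0-\Delta\varphi$, $\|\nabla K\|=\|K\|$ and $\|\nabla^2\varphi_\nu\|^2=\nu(\nu-1)\|\varphi_\nu\|^2$, we obtain, for every $s$,
\begin{align}\label{eq_series}
\begin{split}
0={}&\sum_\mu\mu(\mu+1)\|\kappa_\mu\|^2e^{2\mu s}+\sum_\nu\nu^3(\nu-1)\|\varphi_\nu\|^2e^{-2\nu s}\\
&+4\sum_\sigma(\sigma-1)\|T_\sigma\|^2e^{2(1-\sigma)s}+\big(8\|K(0)\|^2+6\|E_0(0)\|^2\big)e^{-4s}.
\end{split}
\end{align}
The series converge absolutely, and their exponents form a discrete set that is bounded above. Letting $s\to\infty$ and arguing by induction, we see that the total coefficient of each exponential vanishes. Exponents greater than $-2$ occur only in the first sum, so $\kappa_\mu=0$ if $\mu>-1$ and $\mu\neq0$. All the remaining terms are nonnegative, so each of them vanishes.

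Therefore $\varphi$, $T$, $K$ and $E$ are zero. By \eqref{eq_div} and \eqref{eq_theta},
\[
\kappa=\kappa_0+e^{-s}\kappa_{-1},\qquad \theta^\alpha=e^{-s}\theta_0^\alpha,
\]
where $\kappa_0,\theta_0^\alpha$ are TT eigentensors of $\Delta_L$ with eigenvalue $2$, and $\kappa_{-1}$ is a TT eigentensor with eigenvalue $3$. They determine $\hat u$, so they are not all zero. This gives the lower bound for $\hat u$.

The pointwise identity \eqref{eq_limit} is now $(\Box+2)(4|\theta|^2-\Box|\kappa|^2)=0$. Its coefficients of $1$ and $e^{-2s}$ give
\[
(2-\Delta)\Delta|\kappa_0|^2=0,\qquad \Delta\Big((\Delta+2)|\kappa_{-1}|^2+4\sum_\alpha|\theta_0^\alpha|^2\Big)=0.
\]
If $\kappa_0\neq0$, then it has constant norm, and \eqref{eq_res_spec} and \eqref{eq_res_point} hold with $w_0=0$ and $w_1=\kappa_0$. Otherwise they hold with $w_0=\kappa_{-1}$ and $w_\alpha=2\theta^\alpha_0$.
\end{proof}

\section{Unique continuation at infinity}\label{sec_uc}

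In this section, $M$ is a complete noncompact shrinker with $R=k$ and bounded curvature. All derivatives of $u$ are bounded, and the injectivity radius is bounded below. By interpolation on unit balls, decay of a component of $u$ therefore passes to each of its derivatives, with an arbitrarily small loss in the exponent.

\begin{lemma}\label{lem_gauss}
If $|u|=O(r^{-m})$ for every $m$, then $|u|+|\nabla u|+|\nabla^2u|=O(e^{-cr^2})$ for some $c>0$.
\end{lemma}

\begin{proof}
For even $m\geq2$, put
\[
\|v\|_m^2=\int_M|v|^2r^m,\qquad I_m=\|A\|_m^2+\|B\|_m^2,\qquad N_m=I_m+m^2I_{m-2}.
\]
The hypothesis justifies the integrations by parts below, in which $C$ does not depend on $m$. Since $|\Omega|^2=2\Omega_{abcd}\nabla_aB_{bcd}$, equation \eqref{eq_divO} gives
\[
\|\Omega\|_m^2\leq C\|B\|_m^2+Cm\|\Omega\|_m\|B\|_{m-2}.
\]
Hence $\|\Omega\|_m^2\leq CN_m$, and $\|Z\|_m^2\leq CN_m$ by \eqref{eq_Z}. Integrating \eqref{eq_inverse} and moving the derivative off $Z$, we find
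\[
\|\nabla B\|_m^2\leq C\|Z\|_m\big(\|\nabla B\|_m+m\|B\|_{m-2}\big)+CN_m,
\]
so that $\|\nabla B\|_m^2\leq CN_m$ as well.

By \eqref{eq_evol} and \eqref{eq_boxB}, we have $|\nabla_XA|\leq C(|\nabla B|+|Z|)$ and $\nabla_XB=\Delta B+2\nabla Z+O(|B|)$. Also $\divg(r^mX)=(m+q)r^m$. Integrating the terms $\Delta B$ and $\nabla Z$ by parts, we obtain
\[
(m+q)I_m=-2\int_M\big(\inner{\nabla_XA}{A}+\inner{\nabla_XB}{B}\big)r^m\leq C\big(I_m+m^2I_{m-2}\big).
\]
Thus $I_m\leq2CmI_{m-2}$ for large $m$, which gives $I_{2l}\leq C_1^{l+1}l!$. It follows that $(|A|^2+|B|^2)e^{cr^2}$ is integrable for some $c>0$. Interpolation gives the conclusion, with a smaller $c$.
\end{proof}

\begin{lemma}\label{lem_carleman}
Suppose that $u\to0$ at infinity. There is $r_0$ such that, for $\phi=\sigma r^{3/2}$ with $\sigma\geq1$, and for every tensor $w$ of rank at most four with compact support in $\{r>r_0\}$,
\begin{align}\label{eq_carleman}
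\int_Me^{2\phi}\big(r|w|^2+|\nabla w|^2\big)\leq44\int_Me^{2\phi}|\Delta_fw|^2.
\end{align}
\end{lemma}

\begin{proof}
Set $v=e^\phi w$ and
\[
\psi=1+3\sigma r^{-1/2},\qquad Y=X+2\nabla\phi=\psi X,\qquad V=|\nabla\phi|^2+X\phi+\frac q2=\frac94\sigma^2r+\frac32\sigma r^{3/2}+\frac q2.
\]
Then $e^\phi\Delta_fw=\mathcal Sv+\mathcal Av$, where $\mathcal S=\Delta+V$ and $\mathcal A=-\nabla_Y-\frac12\divg Y$. Integration by parts gives
\begin{align*}
2\int\inner{\mathcal Sv}{\mathcal Av}=\int\Big(&2\nabla_aY_b\inner{\nabla_av}{\nabla_bv}+(YV)|v|^2\\
&+2\inner{\nabla_av}{Y_b[\nabla_a,\nabla_b]v}+\inner{\nabla_{\nabla\divg Y}v}{v}\Big).
\end{align*}

Let $\epsilon=1/52$. The following estimates hold for $r\geq r_0$, with $r_0$ independent of $\sigma$. The tensor $\nabla Y=\psi h+r\psi'\,dr^2$ has radial eigenvalue $\psi+r\psi'>0$, and $h\geq-\epsilon g$ because $A\to0$. Hence $\nabla Y\geq-\epsilon\psi g$. By \eqref{eq_basic}, $|\Rm(Y,\cdot,\cdot,\cdot)|\leq2\psi|B|$, while $|\nabla\divg Y|\leq C\psi/r$. So the last two terms together are at most $\epsilon\psi|v||\nabla v|$ in absolute value. Finally, $YV\geq\frac12\psi V$, $|\nabla\psi|\leq\psi\leq V$ and $V\geq r\geq1$. Therefore
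\[
\int e^{2\phi}|\Delta_fw|^2\geq\int|\mathcal Sv|^2+\Big(\frac12-\epsilon\Big)\int\psi V|v|^2-3\epsilon\int\psi|\nabla v|^2.
\]
On the other hand, $\int\psi|\nabla v|^2=\int\big(\psi V|v|^2-\psi\inner{\mathcal Sv}{v}-\inner{\nabla_{\nabla\psi}v}{v}\big)$, and the Cauchy--Schwarz inequality gives
\[
\int\psi|\nabla v|^2\leq4\int\psi V|v|^2+\int|\mathcal Sv|^2.
\]
Combining these, $\int e^{2\phi}|\Delta_fw|^2\geq\frac12\int|\mathcal Sv|^2+\frac14\int\psi V|v|^2$. The left-hand side of \eqref{eq_carleman} is at most
\[
\int\big(3V|v|^2+2|\nabla v|^2\big)\leq11\int\psi V|v|^2+2\int|\mathcal Sv|^2,
\]
which proves the lemma.
\end{proof}

\begin{proposition}\label{prop_uc}
If $|u|=O(r^{-m})$ for every $m$, then $u\equiv0$.
\end{proposition}

\begin{proof}
In Lemma \ref{lem_system}, first derivatives occur only in the equation for $B$, and they are derivatives of $A$ and $\Omega$. Hence, for $0<\vartheta<1$, the tensor $u_\vartheta=(A,\vartheta B,\Omega)$ satisfies
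\[
|\Delta_fu_\vartheta|\leq C_\vartheta|u_\vartheta|+C(n)\vartheta|\nabla u_\vartheta|.
\]
Choose $\vartheta$ with $88C(n)^2\vartheta^2\leq\frac12$, and then $r_1>r_0$ with $88C_\vartheta^2\leq\frac12r_1$. Let $\chi$ be a cutoff that vanishes for $r\leq r_1$ and equals one for $r\geq r_1+1$. By Lemma \ref{lem_gauss}, the estimate \eqref{eq_carleman} extends to $w=\chi u_\vartheta$. Absorbing the terms on $\{r\geq r_1+1\}$, we obtain
\[
\int_{\{r\geq r_1+1\}}e^{2\sigma r^{3/2}}|u_\vartheta|^2\leq Ce^{2\sigma(r_1+1)^{3/2}},
\]
with $C$ independent of $\sigma$. Letting $\sigma\to\infty$ shows that $u=0$ for $r>r_1+1$. Locally $|\Delta u|\leq C(|u|+|\nabla u|)$, so $u\equiv0$ by Aronszajn's unique continuation theorem \cite{aron}.
\end{proof}

\begin{proposition}\label{prop_end}
Suppose that $M$ is not rigid and that $r^\beta|u|\to0$ at infinity, for some $\beta\geq0$. Then $\beta\leq1$, and $M$ has a resonant Einstein fiber at infinity.
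\end{proposition}

\begin{proof}
By Proposition \ref{prop_uc}, there are $m>\beta$ and $\rho_p\to\infty$ such that $\max_{\{r=\rho_p\}}|u|\geq\rho_p^{1-m}$. Let $x_p$ be a maximum point of
\[
|u|\min\big\{(r/\rho_p)^m,(r/\rho_p)^\beta\big\},
\]
and put $\delta_p=|u(x_p)|$. Then $\delta_pr(x_p)^m\geq\rho_p$. Hence $\delta_p>0$, $r(x_p)\to\infty$ and $\delta_p\to0$.

For $y$ at bounded distance from $x_p$, we have $r(\Phi_sy)/r(x_p)\to e^s$. So the choice of $x_p$ gives, for large $p$,
\[
|u(\Phi_sy)|\leq2\delta_p\max\{e^{-ms},e^{-\beta s}\}.
\]
Proposition \ref{prop_linear} thus applies to a subsequence of $(M,\Phi_s^*g,x_p)$. It gives a resonant fiber, and the inequality $ce^{-s}\leq2e^{-\beta s}$ for all $s\geq0$. Hence $\beta\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_decay}]
Fix $1<\beta''<\beta'<\beta$. By interpolation, $B$, $\nabla B$ and $\nabla^2B$ are $O(r^{-\beta'})$. So are $\Omega$ and, by \eqref{eq_Z}, $\nabla Z$. Then \eqref{eq_inverse} gives the same bound for $Z$, and \eqref{eq_Z} gives it for $A$. Thus $r^{\beta''}|u|\to0$, and $M$ is rigid by Proposition \ref{prop_end}.
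\end{proof}

\section{Dimension reduction}\label{sec_reduction}

We prove Theorem \ref{thm_main} by contradiction. Until the end of its proof, $M$ is a nonrigid shrinker with $R=k$ and bounded curvature, which has no resonant Einstein fiber at infinity.

Let $\mathcal M$ be the class of all smooth pointed limits of $(M,g,x_p)$, for arbitrary sequences $x_p$. It contains $M$, and a diagonal argument shows that it is closed under pointed limits. A member with parallel Ricci tensor can only arise from a divergent sequence. Consequently,
\begin{align}\label{eq_hyp}
\text{no member of $\mathcal M$ has universal cover $F\times\R^q$ with $F$ resonant.}
\end{align}
Call a normalized flow \emph{admissible} if all its time slices belong to $\mathcal M$. Admissible flows have uniform bounds, and they are closed under time translations and pointed limits. The flow of any shrinker in $\mathcal M$ is admissible.

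\begin{lemma}\label{lem_gap}
There is $\epsilon>0$ such that every admissible flow with $|u|\leq\epsilon$ for $s\leq0$ has $u\equiv0$.
\end{lemma}

\begin{proof}
Otherwise there are admissible flows with $u_p\not\equiv0$ and $\sup_{s\leq0}|u_p|\to0$. By \eqref{eq_forward}, $u_p$ does not vanish identically for $s\leq0$. Choose $(x_p,s_p)$, with $s_p\leq0$, at which $e^s|u_p|$ is at least half of its supremum over $s\leq0$. Translate $s_p$ to zero and put $\delta_p=|u_p(x_p,0)|$. Then $|u_p|\leq2e^{|s|}\delta_p$ for $s\leq0$, and \eqref{eq_forward} gives $|u_p|\leq2e^{\Lambda s}\delta_p$ for $s\geq0$. Proposition \ref{prop_linear} now contradicts \eqref{eq_hyp}.
\end{proof}

\begin{lemma}\label{lem_blowdown}
For every admissible flow with $u\not\equiv0$, some pointed limit of its time slices is a nonrigid shrinker.
\end{lemma}

\begin{proof}
Call $(y,s)$ \emph{bad} if $|u(y,s)|\geq\epsilon$. There is a constant $\rho$ such that, for each bad point $(y,s)$, there is a bad point $(y',s')$ with
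\[
s-\rho\leq s'\leq s-1,\qquad d_s(y,y')\leq\rho.
\]
Indeed, otherwise a limit of translates of the flow would have a bad point at time $0$ and satisfy $|u|\leq\epsilon$ for $s\leq-1$, contrary to Lemma \ref{lem_gap}.

By the same lemma, there is a bad point $(y_0,s_0)$. Iterating the previous statement gives bad points $(y_p,s_p)$ with $s_p\to-\infty$. By (F3),
\[
d_{s_{p+1}}(y_0,y_{p+1})\leq e^{-1}\big(d_{s_p}(y_0,y_p)+\rho\big)+C,
\]
so these distances are bounded. By (F2), a subsequence of $(g_{s_p},y_0)$ converges to a shrinker. It contains a point where $|u|\geq\epsilon$, so it is not rigid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $\ell\geq0$ be the largest integer such that some nonrigid shrinker in $\mathcal M$ is isometric to a product $M'\times\R^\ell$. By \eqref{fundeq}, the Hessian of its potential has no mixed terms, so the potential splits. Thus $M'$ is a nonrigid shrinker with $R=k$. It is noncompact, since a compact shrinker with constant scalar curvature is Einstein. Let $f'$ be its potential.

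We claim that $u\to0$ at infinity on $M'$. Suppose instead that $|u(y_p)|\geq c>0$ along a divergent sequence. A subsequence of the flows of $M'\times\R^\ell$, based at $(y_p,0)$, converges to an admissible flow with $u\not\equiv0$. Its slice at time $s$ is the limit of $M'\times\R^\ell$ along the divergent points $(\Phi_sy_p,0)$. Since $\nabla^2f'$ is bounded and $|\nabla f'|\to\infty$, the functions
\[
\frac{f'-f'(\Phi_sy_p)}{|\nabla f'(\Phi_sy_p)|}
\]
subconverge to a function with parallel unit gradient, orthogonal to $\R^\ell$. Hence every slice splits off $\R^{\ell+1}$, and so does every pointed limit of slices. Lemma \ref{lem_blowdown} then contradicts the choice of $\ell$, which proves the claim.

By Proposition \ref{prop_end} with $\beta=0$, some pointed limit of $M'$ has universal cover $F\times\R^{q-\ell}$ with $F$ resonant. Its product with $\R^\ell$ belongs to $\mathcal M$, which contradicts \eqref{eq_hyp}.
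\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_pinch}]
Let $F$ be an Einstein fiber at infinity. In case (1), passing to the limit gives $\Rm(w,w)\leq c|w|^2$ for all trace free symmetric tensors $w$ on $F$. In case (2), this holds with $c=0$.

We use the following known estimate; see \cite{hms}. If $w$ is TT, then
\[
\int_F\nabla_iw_{jl}\nabla_jw_{il}=\int_F\big(\Rm(w,w)-|w|^2\big).
\]
Since the full symmetrization of $\nabla w$ has nonnegative norm, it follows that $\|\nabla w\|^2\geq2\int_F(|w|^2-\Rm(w,w))$. Hence
\[
\int_F\inner{\Delta_Lw}{w}\geq4\int_F\big(|w|^2-\Rm(w,w)\big)\geq4(1-c)\|w\|^2.
\]
As $4(1-c)>3$, the fiber $F$ is not resonant, and $M$ is rigid by Theorem \ref{thm_main}. The Einstein factor of the universal cover of a rigid soliton is its fiber at infinity, which completes the proof of (2).
\end{proof}

\begin{remark}\label{rem_flag}
The K\"ahler--Einstein metric on $SU(3)/T^2$ is resonant. The invariant metric with parameters $(x_1,x_2,x_3)$ has Ricci eigenvalues
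\[
\frac1{2x_i}+\frac1{12}\Big(\frac{x_i}{x_jx_l}-\frac{x_j}{x_ix_l}-\frac{x_l}{x_ix_j}\Big),\qquad\{i,j,l\}=\{1,2,3\},
\]
and the choice $(1,1,2)$ is Einstein with $\lambda=\frac13$. The invariant tensor $w$ with eigenvalues $(1,1,-2)$ is TT and has constant norm. Differentiating the formula above in the direction $w$ gives $\frac12\Delta_Lw-\lambda w=\frac16w$, that is, $\Delta_Lw=3\lambda w$. For such a fiber, \eqref{eq_limit} has nonzero solutions. We do not know whether any of them comes from a nonrigid soliton.
\end{remark}

\end{document}
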